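\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\emp}{\mathbf{emp}}
\newcommand{\avl}{\mathtt{AVL}}
\newcommand{\rb}{\mathtt{RB}}
\newcommand{\ctx}{\mathtt{CTX}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\val}{\mathit{val}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\dom}{\mathit{dom}}

\begin{document}

\title{Deciding Entailments between Balanced Trees in Inductive Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Inductive definitions of balanced trees in Separation Logic use integer
parameters that are not stored in the heap. On the right of an entailment these
are existentially quantified at every node, and the decision procedures for
shapes no longer apply. We prove that entailment is decidable for a fragment with
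one integer parameter per predicate, in which the constraints on the right are
closed under maximum. The fragment contains the standard decidable class of
progressing, connected and established definitions. It also covers AVL trees,
red-black trees and B-trees, and statements such as ``every AVL tree has a
red-black colouring''. We then prove a dichotomy. For a finite language of
congruence-free difference constraints that contains order and successor, the
problem is decidable if the language is closed under maximum or under minimum,
and undecidable otherwise. Relaxing any of the other restrictions on integer
parameters also leads to undecidability.
\end{abstract}

\section{Introduction}

Separation Logic (SL) \cite{Rey02} describes linked data structures by inductive
predicates, and verifying a program in SL comes down to checking entailments
between them. The problem is undecidable in general \cite{AGHKO14}. For
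predicates that speak only about pointers, it is decidable under the conditions
of progress, connectivity and establishment \cite{IRS13}. For structures whose
pointers follow a spanning tree, Iosif, Rogalewicz and Vojnar \cite{IRV14}
reduced it to the inclusion of tree automata.

These results do not reach balanced trees, whose definitions need an integer
parameter such as a height. Arithmetic quickly makes entailment undecidable
\cite{EP22}. A particular difficulty is that the parameter on the right need not
be a function of the heap. Consider the statement that every AVL tree can be
coloured as a red-black tree. Its hypothesis constrains the heights of all
subtrees. Its conclusion asks for a colour and a black height at every node, and
there are usually many ways to choose them. A counterexample would be a tree for
which one unbounded system of constraints is solvable and another is not.

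In this paper we show that such entailments are decidable
(Theorem~\ref{thm:main}). Each predicate may have one integer parameter, and
cells may store integers. On the left we allow any established rules with any
Boolean combinations of difference constraints and congruences. On the right the
rules are progressing and connected, and their constraints are \emph{convex},
which in the absence of congruences means closed under maximum. Two further
conditions say that the heap determines the constraints of the right side, and
that the integers of both sides travel along the same tree, in either direction.
The conditions on integers are vacuous for pure shapes, so the fragment of
\cite{IRS13} is included, with its non-local pointers.

The method has three steps. First, if the constraints on the right have no
solution, convexity yields a single variable at which they fail, and the failure
is proved by sending upper bounds towards that variable. Second, we rotate the
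unfolding tree of the left side so that the failure becomes its root. The search
for a counterexample is then a system of Horn clauses with two arguments: the
parameter of the left side, and a bound on the parameter of the right side.
Third, we show that such a system has a least model definable in Presburger
arithmetic. Hence every valid entailment of the fragment has a finite certificate
that can be checked.

The restrictions on integers are tight. Among the congruence-free constraint
languages with order and successor, the decidable ones are exactly those closed
under maximum or under minimum (Theorem~\ref{thm:dichotomy}). A second parameter
on either side, or a relaxation of either of the two further conditions, gives
undecidability (Theorem~\ref{thm:limits}). We prove no upper bound on the running
time of the procedure.

\medskip\noindent\emph{Related work.}
For shapes, entailment in the fragment of \cite{IRS13} is 2EXPTIME-complete
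\cite{EIP20,MPZ23}. We reuse the translation into monadic second-order logic
(MSO) of \cite{IRS13} and the idea of rotation of \cite{IRV14}. Balanced trees are
handled by tree automata with size or height constraints \cite{HIV10,CG14} and by
the logic of \cite{QW19}. There the constraints concern measures computed from
the tree, and not integers that the conclusion is free to choose. In SL with data
constraints, decision procedures exist for entailment between list-like
predicates \cite{GCW16} and for satisfiability of tree predicates \cite{XCW17}.
Entailments between balanced trees are treated by sound but incomplete methods
\cite{ESW15,AJMN18}. We know of no earlier complete procedure for recursive tree
predicates with an existentially chosen integer at every node of the right side.

Constraints closed under maximum, and their solution by propagating upper bounds,
go back to Jeavons and Cooper \cite{JC95}; see \cite{BM18} for tropical
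convexity. Closure under maximum or minimum also appears as a border of
tractability for constraint satisfaction over $(\Z,<)$ \cite{BMM18}. Our analysis
of Horn clauses rests on the semilinearity of simulation between one-counter nets
\cite{JKM00,HLMT16}. It follows the plan that Abdulla et al.\ \cite{AAHMKT14} used
for one-counter energy games. Their games stop when the energy becomes negative,
whereas our bound ranges over $\Z$ and is tested only at the end.

\section{Definitions}

A relation on $\Z$ is \emph{Presburger} if it is first-order definable in
$(\Z,+,<)$. The theory of this structure is decidable. Tuples are compared
componentwise, and their maxima and minima are taken componentwise.

\subsection{Difference Constraints}

A \emph{difference constraint} is a Boolean combination of atoms $x-y\le c$ and
$x\equiv r \pmod d$ with integer constants $c,r,d$. In the first kind of atom,
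$x$ or $y$ may be the symbol $0$. The \emph{relation} of a constraint is its set
of solutions when the symbol $0$ is read as one more variable. If $M$ is a common
multiple of the moduli, this relation is invariant under adding or subtracting
$(M,\dots,M)$. We call $M$ a \emph{period}.

\begin{definition}
A difference constraint, or its relation $R$, is \emph{convex} if:
\begin{description}
\item[(C1)] $x,y\in R$ implies $\max(x,y)\in R$, and
\item[(C2)] for every $x\in R$ and every variable $i$, there is $y\in R$ with
$y\le x$ and $y_i=x_i-1$.
\end{description}
\end{definition}

Without congruences the period is $1$, and (C2) holds automatically. For
instance, all conjunctions of inequalities $x\le\max(y_1+c_1,\dots,y_k+c_k)$ are
convex.

\subsection{Separation Logic and Inductive Definitions}

Let $Loc$ be an infinite set of locations, with an element $null$. A
\emph{state} is a pair $(s,h)$. The store $s$ maps location variables to $Loc$,
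the constant $\nil$ to $null$, and integer variables to $\Z$. The heap $h$ is a
finite partial map from $Loc\setminus\{null\}$ to $Loc^*\times\Z^*$, whose entries
are called \emph{cells}. The \emph{shape} of a state is obtained by replacing all
integers by a placeholder.

A \emph{formula} has the form $\exists\bar z.\ \Sigma\wedge\Pi\wedge\theta$. Here
$\Pi$ is a conjunction of equalities and disequalities between locations, and
$\theta$ is a constraint on integers. The spatial part $\Sigma$ is $\emp$ or a
separating conjunction of points-to atoms $x\mapsto(\bar y;\bar d)$ and predicate
atoms $P(\bar x;n)$ or $P(\bar x)$. Integers follow the semicolon, so a predicate
has any number of location parameters and at most one integer parameter. A
predicate is defined by finitely many \emph{rules} $P(\bar x;n)\Leftarrow\chi$,
where $\chi$ is a formula whose free variables are parameters and whose
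constraint is a difference constraint. After adding equalities to $\theta$, we may
assume that the integer variables in $\Sigma$ are quantified and pairwise
distinct. In examples we ignore this convention and omit quantifiers in rules.

An \emph{unfolding} of a formula is a finite tree whose root is labelled with the
formula. A node has one child for each predicate atom in its label, and the child
is labelled with a rule of that predicate. Every node has its own copy of the
variables, and parameters are identified with the corresponding arguments. A
\emph{parse} of a shape is an unfolding with values for its location variables,
agreeing with the store, such that all the $\Pi$ hold and the points-to atoms
describe every cell exactly once. A state \emph{satisfies} a formula if some
parse of its shape admits integer values that agree with the state and satisfy
all the $\theta$. This is the usual least fixed point semantics.

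An \emph{entailment} $\varphi\models\psi$ is \emph{valid} if every state
satisfying $\varphi$ satisfies $\psi$. The constraint of $\varphi$ may be any
Presburger formula. That of $\psi$ is a difference constraint, and $\psi$ has no
points-to atoms (these can be named by predicates). We call rules and parses
\emph{left} or \emph{right} according to whether they come from $\varphi$ or from
$\psi$.

\subsection{Admissible Entailments}

A rule is \emph{progressing} if it has exactly one points-to atom, whose address
is the first parameter. It is \emph{connected} if the first argument of each
predicate atom is a field of that points-to atom. With such rules, the non-root
nodes of a right parse correspond to the cells. An edge of a right parse is a
\emph{wire} if its lower end has an integer parameter, and we identify the wire
with this variable.

Given a left and a right parse of the same shape, \emph{assign} each right node to
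the left node that allocates its cell, and the right root to the left root. A wire
\emph{crosses} an edge $e$ of the left parse if its ends are assigned to different
sides of $e$.

\begin{definition}\label{def:adm}
An entailment $\varphi\models\psi$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item \emph{Establishment.} In every unfolding of $\varphi$, the equalities force
each location variable to equal $\nil$, a free variable, or the address of a
points-to atom.
\item \emph{Progress and connectivity.} The right rules are progressing and
connected.
\item \emph{Convexity.} The constraints of $\psi$ and of the right rules are
convex.
\item \emph{Unambiguity.} If a shape has a left parse, then all its right parses
impose the same set of constraints, not counting $\mathbf{true}$. In this
comparison, each copy of an integer variable is indexed by the cell of its node,
and a wire by the cell at its lower end.
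\item \emph{Alignment.} For all left and right parses of the same shape, every
edge of the left parse is crossed by at most one wire.
\end{enumerate}
\end{definition}

Conditions 3--5 hold trivially if the right side does not mention integers.
Condition 4 does not say that the integers are determined, and the constraints
may contain disjunctions. Condition 5 is typical of the local structures of
\cite{IRV14}. If both parses follow the same tree of pointers, possibly from
different roots, then a wire between two cells crosses just the edge between
these cells.

\begin{example}\label{ex:avl}
Let $\alpha(n,n_1,n_2)$ stand for $n=1+\max(n_1,n_2)\wedge|n_1-n_2|\le1$, and let
\[\begin{array}{rcl}
\avl(x;n)&\Leftarrow& x\mapsto(\nil,\nil)\wedge n=0\\
\avl(x;n)&\Leftarrow& x\mapsto(y,z)*\avl(y;n_1)*\avl(z;n_2)\wedge\alpha(n,n_1,n_2)\\[1mm]
\rb(x;m)&\Leftarrow& x\mapsto(\nil,\nil)\wedge m=0\\
\rb(x;m)&\Leftarrow& x\mapsto(y,z)*\rb(y;m_1)*\rb(z;m_2)\wedge{}\\
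&&\bigwedge_{i=1,2}\bigl(m=m_i+1\vee(m=m_i+2\wedge m_i\equiv0 \pmod 2)\bigr).
\end{array}\]
Here $m$ is twice the black height, plus one if the node is red, so colours are
not stored. The constraint $\alpha$ is a conjunction of inequalities of the convex
form above. The last constraint says $m_i+1\le m\le2\lfloor m_i/2\rfloor+2$, which
gives (C1). Its solutions are $(2k+1,2k,2k)$ and $(2k+2,m_1,m_2)$ with
$m_i\in\{2k,2k+1\}$, which gives (C2). Thus $\avl(x;n)\models\rb(x;n)$ is
admissible. It is valid, but a direct induction fails: one has to show in
addition that an AVL tree of odd height $n$ admits $m=n+1$. B-trees are defined
in the same way, with the constraints $m=m_i+1$.
\end{example}

\begin{example}[cont.\ of Ex.~\ref{ex:avl}]
An iterative traversal needs a tree with root $r$ and a hole $y$ of height $n$:
\[\begin{array}{rcl}
\ctx(r,y;n)&\Leftarrow&\emp\wedge r=y\\
\ctx(r,y;n)&\Leftarrow&p\mapsto(y,z)*\avl(z;n')*\ctx(r,p;n'')\wedge\alpha(n'',n,n'),
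\end{array}\]
together with the mirror image of the second rule. Let $\avl'(x)$ have the rules
of $\avl(x;n)$, with $n$ quantified. Then
$\ctx(r,y;n)*\avl(y;n)\models\avl'(r)$ is admissible, although the two sides
unfold the path from $r$ to $y$ in opposite directions.
\end{example}

\section{Networks of Convex Constraints}

In this section, all relations are relations of difference constraints.

\begin{lemma}\label{lem:glue}
If $R$ and $S$ are non-empty convex relations with at most one common variable,
then their conjunction is non-empty and convex.
\end{lemma}
\begin{proof}
By (C2) and periodicity, each variable of a non-empty convex relation takes every
integer value. Hence the conjunction is non-empty. Property (C1) is clear. To
lower a variable of $R$ by one, apply (C2) in $R$. If this lowers the common
variable, apply (C2) repeatedly in $S$ to lower it to the same value. The case of
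a variable of $S$ is symmetric. \qed
\end{proof}

A \emph{network} on a finite tree gives each node $v$ a non-empty convex relation
$R_v$. This relation has a variable $x_e$ for every edge $e$ at $v$, shared with
the other end of $e$. Its remaining variables are private to $v$, and each is
either \emph{internal} or a \emph{pin}. A pin $z$ comes with a value
$\val(z)\in\Z$. A \emph{solution} satisfies all the $R_v$ and has $z=\val(z)$ for
all pins. A \emph{relaxed solution} satisfies all the $R_v$ and has $z\le\val(z)$
for all pins.

For an edge $e$ at $v$, consider the side of $e$ that does not contain $v$. By
Lemma~\ref{lem:glue}, the conjunction of its relations is non-empty and convex. It
has relaxed solutions by periodicity. By (C2), the values of $x_e$ in them are
exactly the integers below or equal to some $\hi(e,v)\in\Z\cup\{\infty\}$.

Give each variable $j$ of $R_v$ a bound $u_j$. It is $\hi(e,v)$ if $j$ is $x_e$,
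it is $\val(j)$ if $j$ is a pin, and it is $\infty$ if $j$ is internal. A variable
$i$ of $R_v$ is \emph{blocked at} $b\in\Z$ if there is no $x\in R_v$ with $x_i=b$
and $x_j\le u_j$ for all $j\neq i$.

\begin{lemma}\label{lem:block}
(a) For an edge $e=\{v,w\}$, we have $\hi(e,w)<b$ iff the variable $x_e$ of $R_v$
is blocked at $b$. (b) A network has no solution iff some pin $z$ is blocked at
$\val(z)$.
\end{lemma}
\begin{proof}
The parts of the tree beyond different edges at $v$ share no variables, and a
tuple $x\in R_v$ extends to a relaxed solution beyond an edge $f$ iff
$x_f\le\hi(f,v)$. This proves (a). It also shows that a pin $z$ is not blocked at
$\val(z)$ iff some relaxed solution of the whole network has $z=\val(z)$. A
solution has this property for all pins. Conversely, given one such relaxed
solution for each pin, their maximum is a solution by (C1). If there are no pins,
a solution exists by Lemma~\ref{lem:glue}. \qed
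\end{proof}

So the failure of a network is located at one pin, and it is witnessed by one
number per edge. The next lemma shows that these numbers are propagated by
finitely many rules.

\begin{lemma}\label{lem:basis}
Let $R$ have period $M$ and let $i$ be one of its variables. One can compute a
finite set $B(R,i)$ of pairs $(r,c)$, where $0\le r<M$ and $c$ is a partial map
from the other variables to $\Z$, with the following property. For all $b\in\Z$
and all bounds $u_j\in\Z\cup\{\infty\}$, the variable $i$ is blocked at $b$ iff
there is $(r,c)\in B(R,i)$ such that
\[b\equiv r\pmod M\quad\text{and}\quad u_j<b+c_j\ \text{ for all }j\in\dom(c).\]
\end{lemma}
\begin{proof}
Fix $r$. Write $\{x\in R\mid x_i=r\}$ as a finite union of non-empty sets $S_a$,
each defined by $x_i=r$, a conjunction of atoms $x_j-x_k\le c$, and a residue
modulo $M$ for every variable. Each $S_a$ is closed under minimum. Let
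$\mu_{a,j}\in\Z\cup\{-\infty\}$ be the infimum of $x_j$ on $S_a$, which is
computable. By closure under minimum, $S_a$ has an element with $x_j\le u_j$ for
all $j\ne i$ iff $\mu_{a,j}\le u_j$ for all $j\ne i$.

For $b\equiv r\pmod M$, translate by $b-r$. Then $i$ is blocked at $b$ iff for
every $a$ there is $j\neq i$ with $u_j<b-r+\mu_{a,j}$. The disjunctive normal form
of this condition has the required shape, after discarding the disjuncts that
mention $-\infty$ and keeping the strongest bound on each $u_j$. \qed
\end{proof}

\section{Horn Clauses with a Counter and a Budget}

A \emph{budget system} with period $M$ is a finite set of Horn clauses over binary
predicates on $\Z$, of the two forms
\begin{align}
W(n,b)&\Leftarrow\sigma(n,b),\tag{F}\\
W(n,b)&\Leftarrow\theta\wedge b\equiv r\pmod M\wedge
\textstyle\bigwedge_{j=1}^kW_j(t_j,b+c_j).\tag{S}
\end{align}
In a \emph{fact} (F), $\sigma$ is Presburger and $\sigma(n,b)$ implies
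$\sigma(n,b+M)$. In (S), $\theta$ is a difference constraint without $b$, each
$t_j$ is $0$ or a variable other than $b$, the $c_j$ are integers, and $k\ge0$.
The congruence may be omitted, since such a clause stands for $M$ clauses. We call
$n$ the \emph{counter} and $b$ the \emph{budget}.

\begin{theorem}\label{thm:horn}
The least model of a budget system is Presburger.
\end{theorem}

The rest of this section proves the theorem. Only the existence of the defining
formulas is claimed, and only their existence will be needed.

\subsection{Normal Form}

\begin{lemma}\label{lem:nf}
It suffices to prove Theorem~\ref{thm:horn} for systems that consist of one fact
$Z(n,b)\Leftarrow n=0\wedge b\ge0$ and clauses
\begin{equation}\label{eq:nf}
W(n,b)\Leftarrow\textstyle\bigwedge_{j=1}^k W_j(n+e_j,b+c_j),\qquad e_j\in\{-1,0,1\}.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $W$ by the $M$ predicates $W^r(n,b)=W(n,Mb+r)$ reduces the period to
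$1$. All facts are then upward closed in $b$.

Consider a clause (S). Let $K$ bound the absolute values of the constants of
$\theta$, and let $d$ be a common multiple of its moduli. Arrange $0$ and the
variables other than $b$ in a chain $v_0\le\dots\le v_s$. The truth of $\theta$
depends only on this order, on the residues modulo $d$, and on the gaps
$v_{j+1}-v_j$, where gaps above $K$ need not be distinguished. So we may split the
clause into finitely many, in each of which $\theta$ fixes these data.

Let $n$ be $v_p$. For $j>p$, introduce a predicate $A_j(v,b)$ saying that $v_j=v$
extends to values of $v_j,\dots,v_s$ that match the data and satisfy the premises
on these variables. The clause for $A_j$ contains the premises on $v_j$ and a
unary condition on $v$, namely its residue, and $v=0$ if $v_j$ is $0$. If $j<s$,
it also contains $A_{j+1}(v+\gamma,b)$ for an exact gap $\gamma$, or
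$A'_{j+1}(v+K+1,b)$ for a gap above $K$. Here $A'$ is defined by
$A'(v,b)\Leftarrow A(v,b)$ and $A'(v,b)\Leftarrow A'(v+1,b)$. The indices $j<p$
are treated symmetrically. The clause for $W$ is built in the same way, using both
neighbours of $v_p$. The unary conditions become new facts.

Now consider a fact $\sigma$. The function $n\mapsto\inf\{b\mid\sigma(n,b)\}$ is
Presburger. Hence, on each residue class of some modulus and in each of the two
directions, it is eventually affine or constantly $\pm\infty$. So $\sigma$ is a
finite union of sets $\{(n_0+kp,b)\mid k\ge0,\ b\ge b_0+ka\}$, with
$n_0,p,a\in\Z$ and $b_0\in\Z\cup\{-\infty\}$. Such a set is generated by
$S(n,b)\Leftarrow Z(n-n_0,b-b_0)$ and $S(n,b)\Leftarrow S(n-p,b-a)$. If
$b_0=-\infty$, use $0$ in its place and add $S(n,b)\Leftarrow S(n,b+1)$. Finally,
auxiliary predicates split all shifts of the counter into unit steps. \qed
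\end{proof}

Fix a system in this normal form. Its least model is upward closed in $b$. So it
is described by the function $g(W,n)=\inf\{b\mid W(n,b)\}$, with values in
$\Z\cup\{\pm\infty\}$. This is the greatest function that satisfies $g(Z,0)\le0$
and, for each clause (\ref{eq:nf}) and each $n$,
\begin{equation}\label{eq:ineq}
g(W,n)\le\max_j\,\bigl(g(W_j,n+e_j)-c_j\bigr),\qquad\text{where }\max\emptyset=-\infty.
\end{equation}
Write $g_n$ for the vector $(g(W,n))_W$.

\begin{lemma}\label{lem:growth}
There are $n_0\ge0$, $p\ge1$ and $c\ge0$ such that $g_n-c\le g_{n+p}\le g_n+c$ for
all $n\ge n_0$.
\end{lemma}
\begin{proof}
For a vector $w$, let $G^w$ be the greatest function on counter values $n\ge0$
that equals $w$ at $0$ and satisfies (\ref{eq:ineq}) at all $n\ge1$. It exists
because a pointwise supremum of such functions is again such a function. Let
$H(w)$ be its value at $1$. The map $H$ is monotone, and $H(w+c)=H(w)+c$ for all
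$c\in\Z$.

We claim that $g_{n+1}=H(g_n)$ for $n\ge0$. The function $k\mapsto g_{n+k}$
satisfies the conditions on $G^{g_n}$, so it lies below $G^{g_n}$. Replace $g$ at
the counter values above $n$ by $G^{g_n}$, shifted by $n$. This can only increase
$g$, and it preserves all the inequalities. As $g$ is greatest, nothing has
changed, which proves the claim.

Choose $n_0$ and $p$ such that $g_{n_0}$ and $g_{n_0+p}$ are $+\infty$ in the same
coordinates and $-\infty$ in the same coordinates. The statement holds at $n_0$
for some $c$. Applying $H$ repeatedly gives it for all $n\ge n_0$. \qed
\end{proof}

\subsection{Reduction to One-Counter Nets}

A \emph{one-counter net} has finitely many states and transitions $(q,a,d,q')$,
where $a$ is an action and $d\in\{-1,0,1\}$. Such a transition leads from $(q,k)$
to $(q',k+d)$ if $k,k+d\ge0$. We use the following result \cite{JKM00,HLMT16}:
\emph{for any two one-counter nets with states $q$ and $q'$, the set of pairs
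$(k,k')$ such that $(q,k)$ is simulated by $(q',k')$ is semilinear}, and therefore
Presburger.

A \emph{net game} is played on a finite graph whose vertices are divided between
Prover and Refuter and whose edges are labelled by vectors in $\Z^2$. A position
is a vertex with a pair $(u,v)$ of positive integers. The owner of the vertex
chooses an edge, and its label is added to $(u,v)$. If now $v\le0$, Refuter wins.
Otherwise, if $u\le0$, Prover wins. A player who cannot move loses, and Refuter
wins infinite plays.

\begin{lemma}\label{lem:net}
For each vertex of a net game, the set of pairs $(u,v)$ from which Prover wins is
Presburger.
\end{lemma}
\begin{proof}
Subdivide the edges so that each changes one coordinate by at most one, changing
$v$ before $u$. We build a net $N$ with counter $v-1$ and a net $N'$ with counter
$u-1$. Let $e$ be an edge from $s$ to $s'$ with label $(d_u,d_v)$. If $s$ belongs
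to Prover, give $N$ the transition $(s,e,d_v,s')$ and $N'$ the transition
$(s,e,d_u,s')$. If $s$ belongs to Refuter, give $N$ the transition
$(\hat s,e,d_v,s')$. Give $N'$ the transitions $(s,\mathit{ask},0,[e])$ and
$([e],e,d_u,s')$, and $([e],e',0,\top)$ for all edges $e'\ne e$. Finally, $N$ has
$(s,\mathit{ask},0,\hat s)$ for every vertex $s$ of Refuter, and $\top$ has a loop
with effect $0$ for every action.

In the simulation game, the player of $N$ chooses the edges at Prover's vertices.
At Refuter's vertices the player of $N'$ chooses an edge, and the opponent must
follow it or be simulated forever by $\top$. A move that makes $v\le0$ is disabled
in $N$, and a move that makes $u\le0$ is disabled in $N'$. Hence Prover wins from
$(s,u,v)$ iff $(s,v-1)$ is not simulated by $(s,u-1)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:horn}]
Take $n_0,p,c$ from Lemma~\ref{lem:growth}. Consider an atom $W(n,b)$ with
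$n=n_0+kp+r$, where $k\ge0$ and $0\le r<p$. Its \emph{type} is $s=(W,r)$, and we
put $a_s=g(W,n_0+r)$. We call an atom true if it holds in the least model. If
$a_s=-\infty$, all atoms of type $s$ are true, and if $a_s=+\infty$, all are
false. If $a_s$ is finite, then $|g(W,n)-a_s|\le ck$, and we put
\[u=a_s+ck-b,\qquad v=b-a_s+ck+1.\]
The atom is true if $u\le0$ and false if $v\le0$. Call it \emph{open} if
$u,v\ge1$. Since $u+v=2ck+1$, an open atom has $k\ge1$. So it is not an instance
of the fact for $Z$, and the premises of any clause deriving it have counter at
least $n_0$.

At an open atom, let Prover choose a clause with head $W$, and let Refuter choose
one of its premises. The play continues if this premise is open. Otherwise it
stops, and Prover wins iff the premise is true. From a true open atom, Prover
wins by following a derivation. From a false one, Refuter wins by always choosing
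a false premise.

This is a net game. Its vertices are the types and the pairs of a type and a
clause. Indeed, the type of the chosen premise and the changes of $k$ and $b$,
hence those of $u$ and $v$, depend only on $s$, the clause and the premise. A type
with infinite $a_s$ is a vertex without outgoing edges, owned by the player who
loses there, and it is entered with label $(0,0)$. By Lemma~\ref{lem:net}, the set
of true atoms with $n\ge n_0$ is Presburger.

The normal form is invariant under $n\mapsto-n$, so the same holds for all
sufficiently negative $n$. For each of the finitely many remaining $n$, the true
atoms are given by $b\ge g(W,n)$. \qed
\end{proof}

\section{From Inductive Definitions to Horn Clauses}

We first compile the reasoning about pointers into a tree grammar. We then turn
its productions into a budget system.

\subsection{Annotated Grammars}

An \emph{annotated grammar} has finitely many productions
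$\rho:q\to q_1\dots q_k$, and its start symbol occurs on no right-hand side. The
\emph{ports} of $\rho$ are $0,\dots,k$, except that port $0$ is absent if $q$ is
the start symbol. A production carries:
\begin{itemize}
\item a constraint $\theta_\rho$ with a distinguished variable $n_j$ for each port
$j$, which is Presburger if $q$ is the start symbol and is a difference constraint
otherwise;
\item a non-empty convex relation $R_\rho$ with one variable for each port, and
with pins and internal variables;
\item for each pin $z$, a term $\val(z)$, which is $0$ or a variable of
$\theta_\rho$.
\end{itemize}
A \emph{run} is a derivation tree with a solution of $\theta_\rho$ at every node,
such that $n_j$ at a node equals $n_0$ at its $j$-th child. A run gives values to
the pins, so it defines a network on the derivation tree.

\begin{lemma}\label{lem:grammar}
From an admissible entailment one can compute an annotated grammar such that the
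entailment is valid iff the network of every run has a solution.
\end{lemma}
\begin{proof}
Delete the right rules whose relation is empty. If the relation of $\psi$ is
empty, treat all shapes as having no right parse. The first two steps below are
the translation of \cite{IRS13}.

\emph{Left parses.} Decorate an unfolding $t$ of $\varphi$ by recording which free
location variables of the entailment are equal to each other, to $\nil$, or to the
address of a given points-to atom. By establishment, this determines at most one
parse and shape, up to renaming of locations. A cell is a node of $t$ together
with one of its points-to atoms. The equalities between copies of variables are
generated by equalities within a node or between adjacent nodes. So MSO formulas
over the decorated tree can define the fields of all cells, and can say that the
decoration is consistent with the equalities, disequalities and separating
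conjunctions.

\emph{Right parses.} Encode a right parse by a rule for each cell and a cell for
each atom of $\psi$. By progress and connectivity, this determines the edges of
the parse. MSO can say that they form a tree that covers every cell once, with
matching predicates and numbers of fields. Group the copies of location variables
into classes by the equalities and by parameter passing. A class is
\emph{anchored} at $\ell$ if it contains $\nil$, a free variable, an address or a
field whose value in the shape is $\ell$. Values for the variables exist iff no
class has two anchors, and no disequality relates a class to itself or to a class
with the same anchor. Indeed, the classes without anchors can take fresh
locations. This condition is also expressible in MSO.

\emph{Relations.} Given both parses, let $R_v$, for a node $v$ of $t$, be the
conjunction of the relations of the right nodes assigned to $v$. Each conjunct has
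its own copy of the symbol $0$. By alignment, an edge $e$ at $v$ is crossed by at
most one wire, which we rename $x_e$. A wire that crosses two edges $e,e'$ at $v$
contributes the conjunct $x_e=x_{e'}$. If no wire crosses $e$, then $x_e$ is
unconstrained. The pins are the copies of $0$, the stored integers and the free
integer variables. Their values are $0$ or the corresponding variables of the left
constraint at $v$, to which we add any free variables that occur only in $\psi$.

List the right nodes with parents before children. Then every conjunct shares at
most one variable with the earlier ones, so $R_v$ is non-empty and convex by
Lemma~\ref{lem:glue}. The network has a solution iff the right parse admits
integer values. If the shape has no right parse, we take instead the relation
$z<z'$ at the root, with two pins of value $0$, and trivial relations elsewhere.

A node of $t$ allocates boundedly many cells, so there are finitely many possible
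$R_v$. The decorated unfoldings, labelled with the relations obtained in this way,
form an MSO-definable set of trees. By the theorem of Thatcher and Wright
\cite{TW68}, we can compute a regular tree grammar for this set. We annotate each
production with its relation and its left constraint, using an unconstrained $n_j$
for a predicate without integer parameter. The runs then correspond to the states
satisfying $\varphi$, each with a left parse and, if there is one, a right parse.
By unambiguity, the state satisfies $\psi$ iff the network of the run has a
solution. \qed
\end{proof}

The same encoding expresses conditions 1, 4 and 5 of Definition~\ref{def:adm} in
MSO over trees, and condition 3 is a Presburger sentence. Hence admissibility is
decidable.

\subsection{Rotation of Productions}

Fix an annotated grammar and a common period $M$ of its relations. For a
nonterminal $q$ other than the start symbol, a \emph{$q$-tree} is defined like a
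run, but is derived from $q$. A \emph{$q$-context} is defined like a run, but has
one unexpanded occurrence of $q$. Both have one dangling edge $e$. Their
\emph{parameter} is the value of the variable $n_j$ at that edge, and their
\emph{bound} is the supremum of $x_e$ over their relaxed solutions. We use the
following predicates:
\[\begin{array}{ll}
D_q(n,b):&\text{some $q$-tree with parameter $n$ has bound less than $b$},\\
U_q(n,b):&\text{some $q$-context with parameter $n$ has bound less than $b$},\\
D^\circ_q(n,b),\ U^\circ_q(n,b):&\text{some $q$-tree, resp.\ $q$-context, has parameter $n$},\\
L(n,b):&n<b.
\end{array}\]

For a production $\rho:q\to q_1\dots q_k$, put $\In_0=U_q$ and $\Out_0=D_q$. For
$j\ge1$, put $\In_j=D_{q_j}$ and $\Out_j=U_{q_j}$. Define $\In_j^\circ$ and
$\Out_j^\circ$ likewise. Let $i$ be a port or a pin, and let $(r,c)\in
B(R_\rho,i)$ have no internal variable in $\dom(c)$. Let $\beta$ be the
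conjunction of
\begin{itemize}
\item $\theta_\rho$ and $b\equiv r\pmod M$,
\item $\In_j(n_j,b+c_j)$ for the ports $j\in\dom(c)$,
\item $\In^\circ_j(n_j,b)$ for the ports $j\notin\dom(c)$ other than $i$, and
\item $L(\val(z),b+c_z)$ for the pins $z\in\dom(c)$.
\end{itemize}
The system $\mathcal H$ consists of $L(n,b)\Leftarrow n<b$ and, for all such
$\rho$, $i$ and $(r,c)$, of the clauses
\[\begin{array}{rcll}
\Out_i^\circ(n_i,b)&\Leftarrow&\theta_\rho\wedge\bigwedge_{j\ne i}\In_j^\circ(n_j,b)
&\quad\text{for every port $i$ (independently of $(r,c)$)},\\[1mm]
\Out_i(n_i,b)&\Leftarrow&\beta&\quad\text{if $i$ is a port},\\[1mm]
\bot&\Leftarrow&\beta\wedge b=\val(i)&\quad\text{if $i$ is a pin}.
\end{array}\]
A clause for a port $i\ge1$ is the production $\rho$ rotated so that its $i$-th
child becomes its parent.

\begin{lemma}\label{lem:horn}
The system $\mathcal H$ derives $\bot$ iff the network of some run has no
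solution.
\end{lemma}
\begin{proof}
A tree or context consists of the node at its dangling edge, with a production
$\rho$ and a port $i$, and of a smaller tree or context at each other port. Once a
solution of $\theta_\rho$ is fixed, these smaller parts can be chosen
independently. By Lemma~\ref{lem:block}(a), the bound is less than $b$ iff $i$ is
blocked at $b$. By Lemma~\ref{lem:basis}, this holds iff the bounds of the smaller
parts and the values of the pins satisfy the inequalities of some $(r,c)\in
B(R_\rho,i)$. A pair that involves an internal variable never applies, since the
bound of that variable is $\infty$.

So, by induction on the size of the parts in one direction and on derivations in
the other, the least model gives every predicate its stated meaning. In the same
way, a run consists of any one of its nodes and a part at each port of that node.
The claim follows from Lemma~\ref{lem:block}(b). \qed
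\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The validity of admissible entailments is decidable.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:grammar} and~\ref{lem:horn}, we must decide whether
$\mathcal H$ derives $\bot$. We first show that the least model of the clauses
with other heads is Presburger.

The clauses for $L$, $D_q$ and $D_q^\circ$ mention no other predicates. None of
them comes from a start production, because these have no port $0$. They form a
budget system, so these predicates are Presburger by Theorem~\ref{thm:horn}. They
are also upward closed in $b$, so we may replace their clauses by facts. The
clauses for $U_q$ and $U^\circ_q$ that come from start productions have only $L$,
$D_q$ and $D_q^\circ$ in their bodies, so they become facts too. The remaining
clauses for $U_q$ and $U_q^\circ$ have the form (S). A second application of
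Theorem~\ref{thm:horn} shows that these predicates are Presburger.

Run two searches in parallel. The first enumerates derivations, looking for one of
$\bot$. The second enumerates Presburger definitions of all predicates, and checks
in Presburger arithmetic whether they satisfy all clauses of $\mathcal H$,
including those with head $\bot$. If the second search succeeds, then $\bot$ is
not derivable. If $\bot$ is not derivable, the second search succeeds, at the
latest on reaching the least model. So exactly one search succeeds. \qed
\end{proof}

\section{Limits of Decidability}

In this section, we show that the restrictions on integers are needed. We reduce
from the halting problem for two-counter machines started with empty counters
\cite{Min67}. We assume that the machine halts only with empty counters. Each
transition increments a counter, decrements it, or tests it for zero.

A \emph{trace} is a path of transitions from the initial to the halting state,
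regardless of the counters. It is \emph{faulty} if, for one of the counters, the
effects of some prefix have a negative sum, or a zero test comes after a prefix
with a positive sum. The machine does not halt iff all traces are faulty. A trace
of length $T$ is stored in a list of $T$ cells followed by a final cell. The kind
of each cell is encoded by its number of additional $\nil$ fields.

\subsection{Convexity}

Let $\Gamma$ be a finite set of relations defined by difference constraints
without congruences and without $0$, and suppose that $\Gamma$ contains $x\le y$
and $y=x+1$. Let $\mathrm{Ent}(\Gamma)$ be the validity problem for entailments
that satisfy conditions 1, 2, 4 and 5 of Definition~\ref{def:adm}, and whose right
constraints are conjunctions of relations of $\Gamma$ applied to variables and to
$0$. A relation is \emph{definable} if it is obtained from $\Gamma$ by conjunction
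and existential quantification. Definable relations may be used in right rules,
and they include every $x-y\le c$.

\begin{lemma}\label{lem:pp}
Suppose that some relation of $\Gamma$ is not closed under maximum and some is not
closed under minimum. Then for every finite $F\subseteq\Z^k$, the relation
$\{x+(z,\dots,z)\mid x\in F,\ z\in\Z\}$ is definable.
\end{lemma}
\begin{proof}
Fix a variable $z$, the \emph{base}, and write all values relative to it. A
\emph{bit} is a variable restricted to $\{0,1\}$.

Let $R\in\Gamma$ and $a,a'\in R$, with $c=\max(a,a')\notin R$. The set
$S=\{x\mid\exists y\in R.\ x\le y\le c\}$ is definable and downward closed. It
contains $a$ and $a'$, but not $c$. Let $w$ be minimal among the tuples outside
$S$ with $\min(a,a')\le w\le c$. Then $w$ exceeds $\min(a,a')$ in at least two
coordinates $i,j$, since otherwise $w\le a$ or $w\le a'$. For bits $p,q$, replace
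$w_i$ by $w_i-1+p$ and $w_j$ by $w_j-1+q$. By minimality, the result is in $S$ iff
$\neg(p\wedge q)$. Dually, $p\vee q$ is definable. Hence so is the relation
$N(z,p,q)$ saying that $p$ and $q$ are the two distinct bits for the base $z$.

Take bits $s\le p$, and impose $N(s,p,q)$ with $s$ as the base. The possible
triples $(s,p,q)$ are $(0,1,0)$, $(0,0,1)$ and $(1,1,2)$. Thus a variable $q$ over
$\{0,1,2\}$ is definably encoded by two bits, and $p=0$ iff $q=1$. For bits
$A,B,C$, such a triple with $A\le q$, $q\le B+1$ and $C\le p$ exists iff
$\neg A\vee B\vee\neg C$. Together with negation, this defines all clauses of
length three. With auxiliary bits it defines all relations on bits, and therefore
all relations on $\{0,1,2\}$.

In particular, the sum of two bits is definable. So, given bits $p_1,\dots,p_K$,
we can define the variables $p_1+p_j$ for $j\ge2$. These are the bits $p_j$ for
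the new base $z+p_1$. Repeating this defines $p_1+\dots+p_K$. Representing each
coordinate as a sum of $K$ bits, we can define every subset of $\{0,\dots,K\}^k$.
It remains to translate $F$ into such a set and to quantify the base. \qed
\end{proof}

\begin{theorem}\label{thm:dichotomy}
The problem $\mathrm{Ent}(\Gamma)$ is decidable if all relations of $\Gamma$ are
closed under maximum, or all are closed under minimum. Otherwise it is
undecidable.
\end{theorem}
\begin{proof}
In the first case all right constraints are convex, and Theorem~\ref{thm:main}
applies. The second case reduces to the first by negating all integers on both
sides.

Otherwise, take a two-counter machine. There is a nondeterministic finite
automaton with weights in $\{-1,0,1\}$ that has an accepting run of positive total
weight exactly on the faulty traces. It guesses a counter and a prefix. It then
adds up either the negated effects of this prefix, or its effects if the next
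transition is a zero test of that counter. Let its states be $0,\dots,M-1$, with
initial state $0$.

The formula $\varphi$ describes the traces in which cell $j$, for $0\le j\le T$,
also points to a separate list of $j+1$ cells, called a \emph{ruler}. One integer
parameter suffices for this, counting up along the trace and down along each
ruler.

On the right, a ruler has a parameter that is $0$ at its last cell and changes by
$-M$, $0$ or $M$ between consecutive cells. So ruler $j$ admits exactly the
parameters $y=Mk$ with $|k|\le j$. A trace cell with letter $a$ has a parameter
$m$, passes $m'$ to the next cell and passes $y$ to its ruler. Its constraint is
\[m=y+s\ \wedge\ m'=y+M\delta+s'\quad\text{for some transition }s\xrightarrow{a,\delta}s'.\]
The final cell requires that $m-y$ is an accepting state and that $y\ge M$, and
$\psi$ requires $m=0$ at the first cell. All these constraints are available by
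Lemma~\ref{lem:pp}.

Since every $y$ is a multiple of $M$, the parameter of cell $j$ encodes a state
and the weight accumulated in $j$ steps. This weight is at most $j$ in absolute
value, so the rulers exclude no run. Hence $\psi$ holds iff the trace is faulty.
The right parse is unique and has the same tree as the left parse. So the
entailment is an instance of $\mathrm{Ent}(\Gamma)$, and it is valid iff the
machine does not halt. \qed
\end{proof}

\subsection{Parameters, Unambiguity and Alignment}

\begin{theorem}\label{thm:limits}
Validity is undecidable if the fragment of Definition~\ref{def:adm} is relaxed in
any one of the following ways:
\begin{enumerate}
\item[(a)] left predicates may have two integer parameters;
\item[(b)] right predicates may have two integer parameters;
\item[(c)] a shape may have two right parses with different constraints;
\item[(d)] an edge of a left parse may be crossed by two wires.
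\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $\varphi$ follow both counters along the trace, and let $\psi$ be
unsatisfiable.

In the other cases, $\varphi$ follows the first counter, so it describes the
traces with no fault on that counter. Let $\delta$ be the effect of a cell on the
second counter, and let $C_j$ be the sum of these effects before cell $j$. Regard
the final cell as a zero test of the second counter. Define two list predicates
with a parameter $m$, which pass $m'$ to the next cell and require $m\le-1$ at the
final cell:
\begin{itemize}
\item $\mathtt{NEG}$ requires $m\le\max(-1,m'-\delta)$ at all other cells;
\item $\mathtt{POS}$ requires $m\le\max(-1,m')$ at the other zero tests of the
second counter, and $m\le m'+\delta$ elsewhere.
\end{itemize}
These constraints are convex. At the first cell, the greatest parameter admitted
by $\mathtt{NEG}$ is $\max_j(-1-C_j)$. The greatest one admitted by $\mathtt{POS}$
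is the maximum of $C_j-1$ over the zero tests. So the trace is faulty iff one of
the two predicates admits the parameter $0$.

For (b), use one predicate that carries both parameters $m_1,m_2$, and let $\psi$
impose the convex constraint $0\le\max(m_1,m_2)$. For (c), let $\psi$ be a
predicate that has the rules of both $\mathtt{NEG}$ and $\mathtt{POS}$, with $m$
quantified and equal to $0$. For (d), let each left rule allocate one cell in each
of two copies of the trace, and let $\psi$ be
\[\exists m_1,m_2.\ \mathtt{NEG}(x;m_1)*\mathtt{POS}(y;m_2)\wedge0\le\max(m_1,m_2).\]
In each case, the entailment is valid iff the machine does not halt. \qed
\end{proof}

\section{Conclusion}

We have shown that the decidability of entailment between inductive predicates
extends from shapes to balancing conditions, even when the right side chooses an
integer at every node. Convexity reduces the failure of this choice to the
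propagation of one number, and rotation makes that propagation run in one
direction. For congruence-free constraint languages with order and successor,
closure under maximum or minimum is exactly what decidability requires.

Several questions remain. The problem is 2EXPTIME-hard, already without integers
\cite{EIP20}, but our proof gives no upper bound, and we have not implemented the
procedure. The fragment also leaves out sums of parameters, such as sizes, and the
pairs of bounds needed to order the keys of a search tree.
Theorem~\ref{thm:limits} shows that further parameters can be added only under new
restrictions.

\end{document}
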